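\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\sR}{\mathsf R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sW}{\mathsf W}

\title{Exponential mixing times for gapped local Lindbladians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: A primitive nearest neighbor Lindbladian with fixed rates and spectral gap one can have a mixing time exponential in the length of the chain. With a bounded number of ancillas per site, every local Lindbladian can be given gap one while its dynamics is retained for an exponentially long time. Slow mixing in the presence of a gap also occurs for local unital channels.

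\tableofcontents

\section{Introduction and statement of results}

The spectral gap of a Markovian evolution gives its rate of convergence at very late times. It is widely used to estimate the relaxation time of an open many-body system and to locate dissipative phase transitions~\cite{Kessler,Minganti}. Under detailed balance, the mixing time exceeds the inverse gap at most by a factor of the order of $\log\|\sigma^{-1}\|$, where $\sigma$ is the steady state~\cite{Temme}. In the usual lattice models this factor is polynomial in the volume. Without detailed balance, the general estimates of Szehr, Reeb and Wolf~\cite{SRW} lose a power of the dimension of the Hilbert space, which is exponential in the volume. As they point out, this is too weak for dissipative computation and state preparation~\cite{VWC}, and a logarithmic loss cannot be obtained from the spectrum alone.

Physical generators are also local, and the losses found in lattice models are much smaller. The Liouvillian skin effect gives a relaxation time linear in the length at constant gap~\cite{Haga}, and other polynomial discrepancies are studied in~\cite{Znidaric,MoriShirai,LMC,RGK}. This leaves the question whether locality, possibly together with a well conditioned steady state, can take the place of detailed balance and give a polynomial bound. We show that it cannot, and that the exponential loss is of the correct order.

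\bigskip
\noindent
Let $\HH$ be a finite-dimensional Hilbert space. A {\it channel} is a completely positive trace preserving map on the operators on $\HH$. It is {\it unital} if it fixes the identity. A {\it Lindbladian} is the generator of a semigroup of channels,
$$
\LL\rho=-i[H,\rho]+\sum_\alpha\Big(J_\alpha\rho J_\alpha^*-\tfrac12J_\alpha^*J_\alpha\rho-\tfrac12\rho J_\alpha^*J_\alpha\Big),
$$
with Hamiltonian $H=H^*$ and jump operators $J_\alpha$. We call $\LL$ {\it relaxing} if $0$ is an algebraically simple eigenvalue and the gap
$$
\gamma(\LL)=\min\{-{\rm Re}\,\lambda;\ \lambda\in{\rm Spec}(\LL),\ \lambda\ne0\}
$$
is positive. There is then a unique steady state $\sigma=\sigma_\LL$, and $\LL$ is {\it primitive} if $\sigma$ is invertible. We put
$$
d_\LL(t)=\sup_\rho\tfrac12\|e^{t\LL}\rho-\sigma\|_1,\qquad \tmix(\LL)=\inf\{t\ge0;\ d_\LL(t)\le\tfrac14\},
$$
the supremum being over all states. The mixing time of a channel is defined in the same way, using its powers. The estimate valid under detailed balance is
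\begin{equation}\label{db}
\tmix\le\gamma^{-1}\log\big(2\|\sigma^{-1}\|^{1/2}\big).
\end{equation}

Our first result concerns a chain which is translation invariant in the bulk. Subscripts indicate the sites on which a term acts.

\begin{theo}\label{th1}
There are Lindbladians $\mathcal A,\mathcal C$ on $\CC^4$ and $\mathcal B$ on $\CC^4\otimes\CC^4$ such that, for every $L\ge1$, the Lindbladian
$$
\LL=\mathcal A_1+\sum_{j=1}^{L-1}\mathcal B_{j,j+1}+\mathcal C_L
$$
on $(\CC^4)^{\otimes L}$ is primitive and satisfies
$$
\gamma(\LL)=1,\qquad \log\|\sigma^{-1}\|\le(2L+1)\log(16L+16),\qquad \tmix(\LL)\ge\frac38\Big(\frac76\Big)^L.
$$
\end{theo}

The dynamics is that of a classical interacting particle system, and the lower bound is detected by a single spin. By attaching this chain to another system, we can create a gap in an arbitrary local dynamics.

\begin{theo}\label{th2}
Let $\Lambda\subset\ZZ^d$ be a box with $n$ sites, each carrying a copy of $\CC^q$. Let $\KK=\sum_X\KK_X$, where $\KK_X$ is a Lindbladian acting on the nonempty set $X\subset\Lambda$. Let $k\ge1$ be an integer, put $\varepsilon=(6/7)^{kn}$, and attach to each site an ancilla of dimension $3\cdot4^k$. Then there is a Lindbladian
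$$
\LL=\mathcal R+\sum_X\widetilde\KK_X
$$
with the properties below. Here $\mathcal R$ is independent of $\KK$ and is a sum of nearest neighbor terms bounded independently of $n$, while $\widetilde\KK_X$ is $\KK_X$ controlled by the ancillas in $X$.
\begin{enumerate}
\item[\rm(i)] $\LL$ is relaxing and $\gamma(\LL)=1$.
\item[\rm(ii)] There is a product state $\omega$ of the ancillas such that, for all states $\rho$ and all $t\ge0$,
$$
\tfrac12\big\|\tr_{\rm anc}e^{t\LL}(\omega\otimes\rho)-e^{t\KK}\rho\big\|_1\le\varepsilon t.
$$
\item[\rm(iii)] If $\KK$ is relaxing, then
$$
\tfrac12\big\|\tr_{\rm anc}\sigma_\LL-\sigma_\KK\big\|_1\le4\varepsilon\,\big(n+\tmix(\KK)\big).
$$
\end{enumerate}
\end{theo}

No dissipation is required of $\KK$ in (i) and (ii), so it may be purely Hamiltonian. The construction also shows that, unless ${\rm BQP}={\rm PSPACE}$, no efficient quantum algorithm can prepare steady states on the promise of a gap alone.

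\begin{cor}\label{cor}
For some fixed local dimension, the following problem is {\rm PSPACE}-hard. One is given a nearest neighbor Lindbladian on a chain, with terms from a fixed finite list, which is promised to be relaxing with gap $1$. One has to decide whether the steady state expectation of a fixed projection at the first site is at least $2/3$ or at most $1/3$.
\end{cor}

Finally we consider the maximally mixed steady state, for which $\|\sigma^{-1}\|$ is as small as possible.

\begin{theo}\label{th3}
Let $m\ge2$ and $D=m^2+3m$.
\begin{enumerate}
\item[\rm(i)] On an $m\times D$ rectangle with three qubits per site, there is a channel $\Phi$ made of three layers of unital channels, each layer acting on disjoint sites and nearest neighbor pairs, such that $1$ is a simple eigenvalue of $\Phi$, all other eigenvalues are $0$, and $\tmix(\Phi)\ge\frac12(4/3)^{m-1}$.
\item[\rm(ii)] On $3m$ qubits and one $D$-level clock, there is a relaxing Lindbladian $\LL$ with maximally mixed steady state such that $\gamma(\LL)\ge8/D^2$ and $\tmix(\LL)\ge\frac12(4/3)^{m-1}$. It is a sum of $D$ bounded terms, each acting on the clock and at most six qubits.
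\end{enumerate}
\end{theo}

\noindent
{\it Remark}. The order of magnitude in Theorem \ref{th1} is optimal, up to the base of the exponential. Indeed, with $N=(\dim\HH)^2$, every relaxing Lindbladian satisfies the following crude version of the estimates of~\cite{SRW}:
\begin{equation}\label{upper}
\tmix\le\gamma^{-1}N\log(8N).
\end{equation}
To see this, let $\Pi\rho=\tr(\rho)\sigma$, $\tau=\gamma^{-1}\log(8N)$ and $T=e^{\tau\LL}-\Pi$. The eigenvalues of $T$ have modulus at most $1/(8N)$, and $T^j=e^{j\tau\LL}-\Pi$ has norm at most $2$ on the trace class for $j\geq 1$. The Cayley--Hamilton theorem gives $\|T^N\|\le2\big((1+\frac1{8N})^N-1\big)<\frac12$, which proves (\ref{upper}).

\bigskip
\noindent
{\it Remark}. Let $\KK$ be the heat bath dynamics of the Ising model on a square, at inverse temperature $\beta\in[0,\beta_0]$. Thus each spin, at rate $1$, is measured together with its neighbors and resampled. With probability at least $c^n$, every spin is updated during a unit time interval and its last update gives $+$ regardless of its neighbors. Hence $\tmix(\KK)\le C^n$, with $C=C(\beta_0)$. For a large fixed $k$, Theorem \ref{th2} gives a finite range family, analytic in $\beta$, with a unique steady state and gap exactly $1$ for all $\beta$ and $n$, whose steady state on the spins is within $e^{-n}$ of the Gibbs state. When $\beta_0$ is large, this family crosses the transition to long range order. A dissipative phase transition therefore need not be accompanied by any change of the gap. We refer to~\cite{RGK} for a discussion of the gap in the definition of phases of open systems.

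\bigskip
\noindent
{\it Remark}. Part (i) of Theorem \ref{th3} is in discrete time, and part (ii) is not geometrically local. We do not know whether such behavior can occur in continuous time with finite range interactions, bounded local dimension and a maximally mixed steady state all at once.

\bigskip
\noindent
Without locality, slowly mixing Markov chains whose nontrivial eigenvalues all vanish are known. Examples are the winning streak chain~\cite{LP} and the doubly stochastic matrices of Mehta and Schulman~\cite{MS}. The rare resets in Section 4 play the same role as the resets of the winning streak. Exponentially slow thermalization of local dynamics, with an exponentially small gap, is studied in~\cite{HCL}. Dissipative timers which run once and then stop are constructed in~\cite{KWE}, and PSPACE-hardness of long time averages of Hamiltonian dynamics is proved in~\cite{Wocjan,DMW}. The new ingredient here is a local timer that runs forever, a randomized binary odometer. Its ticks occur at an exponentially small rate, and yet the probability of seeing no tick up to time $t$ has asymptotic decay rate $1$.

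\medskip
\noindent
Section 2 introduces the timer and computes its gap by bringing the generator to a triangular form. Section 3 estimates the rate of the ticks and proves Theorem \ref{th1}. In Section 4 the ticks are used to reset an arbitrary system, which gives Theorem \ref{th2} and Corollary \ref{cor}. Theorem \ref{th3} is proved in Section 5.

\section{The timer and its triangular form}

We define a continuous time Markov chain on $\Omega_L=(\{0,1\}^2)^L$. The state of site $j$ is written $(a_j,r_j)$, and the site is {\it active} if $a_j=1$. Sending a {\it signal} to site $j$ means setting $a_j=1$ and leaving $r_j$ unchanged. Let $\nu$ be the law of a pair of independent bits $(a',r')$ with
$$
\PP(a'=1)=\tfrac18,\qquad \PP(r'=1)=\tfrac12 .
$$
There are two rules.
\begin{itemize}
\item At rate $1$, a signal is sent to site $1$.
\item At rate $1$, each active site $j$ {\it fires}. It draws $(a',r')$ from $\nu$, sends a signal to site $j+1$ unless $(r_j,r')=(0,1)$, and takes $(a',r')$ as its new state.
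\end{itemize}
A signal sent by site $L$ has no effect on $\Omega_L$ and is called a {\it tick}. Roughly one firing in four sends no signal, but of two successive firings of a site, at least one must send a signal.

Let $Q_L$ be the generator, acting on functions on $\Omega_L$. We write $Q_L=G_L+E_L$, where $(E_Lf)(x)$ is the sum, over the events from $x$ that produce a tick, of the rate of the event times the value of $f$ after it. Then $G_L$ generates the chain killed at the first tick, so that
\begin{equation}\label{notick}
\PP_x(\hbox{no tick in }[0,t])=(e^{tG_L}1)(x).
\end{equation}
We include the case $L=0$, where $\Omega_0$ is a point, $E_0=1$, $G_0=-1$ and $Q_0=0$.

On functions of one site, introduce
$$
(Af)(a,r)=f(1,r),\qquad
(B_\theta f)(a,r)=a\Big(\sum_{a',r'}\nu(a',r')\,w_\theta(r,r')f(a',r')-f(a,r)\Big),
$$
where $w_\theta(0,1)=1$ and $w_\theta=\theta$ otherwise. The ticks of the chain of length $L$ are the signals received by site $L+1$. Therefore
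\begin{equation}\label{rec}
G_{L+1}+\theta E_{L+1}=G_L\otimes I+E_L\otimes A+I\otimes B_\theta .
\end{equation}
We shall triangularize $A$ and $B_\theta$ simultaneously, for $\theta=1$ and for $\theta=0$.

For $\theta=1$, put $\chi=(-1)^r$ and use the ordered basis $1,\ a,\ (1-a)\chi,\ \chi$. We have
$$
\begin{array}{c|cccc}
f&1&a&(1-a)\chi&\chi\\ \hline
Af&1&1&0&\chi\\
B_1f&0&-\frac78a&0&(1-a)\chi-\chi .
\end{array}
$$
Both matrices are upper triangular. The diagonal of $A$ is $(1,0,0,1)$ and that of $B_1$ is $(0,-\frac78,0,-1)$. By (\ref{rec}), $Q_{L+1}$ is block triangular, with diagonal blocks
\begin{equation}\label{blockQ}
Q_L,\qquad G_L-\tfrac78,\qquad G_L,\qquad Q_L-1 .
\end{equation}

For $\theta=0$, write $\bar a=1-a$, $\bar r=1-r$ and use the ordered basis $\bar a\bar r,\ \bar r,\ \bar ar,\ r$. Now
$$
\begin{array}{c|cccc}
f&\bar a\bar r&\bar r&\bar ar&r\\ \hline
Af&0&\bar r&0&r\\
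B_0f&0&\bar a\bar r-\bar r&\frac7{16}a\bar r&\frac12a\bar r+\bar ar-r .
\end{array}
$$
Since $a\bar r=\bar r-\bar a\bar r$, the matrices are again upper triangular, with diagonals $(0,1,0,1)$ and $(0,-1,0,-1)$. Thus $G_{L+1}$ is block triangular, with diagonal blocks
\begin{equation}\label{blockG}
G_L,\qquad Q_L-1,\qquad G_L,\qquad Q_L-1 .
\end{equation}
An induction on $L$, using (\ref{blockQ}) and (\ref{blockG}) and starting from $Q_0=0$, $G_0=-1$, gives the following.

\begin{prop}\label{spec}
Let $L\ge1$. The eigenvalues of $Q_L$ and $G_L$ belong to $\frac18\ZZ$. All eigenvalues of $G_L$ are $\le-1$. The eigenvalue $0$ of $Q_L$ is algebraically simple, and the largest of its other eigenvalues is $-1$.
\end{prop}

In particular, the chain converges to a unique stationary law $\pi$.

\bigskip
\noindent
We end this section by describing how a classical chain, possibly controlling a quantum system, is turned into a Lindbladian. Consider finitely many classical registers, with joint configuration space $\Omega$, and the Hilbert space $\ell^2(\Omega)\otimes\HH$. We allow two kinds of terms.

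A {\it move} replaces a pattern $s$ on some set of registers by a pattern $s'$, at a rate $w$, and at the same time applies to $\HH$ a channel with Kraus operators $K_i$. It is represented by the jump operators $\sqrt w\,\kb{s'}{s}\otimes K_i$.

A {\it controlled term} is given by a Lindbladian on $\HH$, with Hamiltonian $H$ and jump operators $J_i$, and a diagonal projection $P$ on $\ell^2(\Omega)$. It is represented by the Hamiltonian $P\otimes H$ and the jump operators $P\otimes J_i$.

Let $\LL_0$ be a sum of such terms. Let $\Delta_j$ be the complete dephasing of register $j$, and put
\begin{equation}\label{quant}
\LL=\LL_0+\sum_j(\Delta_j-I).
\end{equation}
Operators of the form $\sum_x\kb xx\otimes\rho_x$ will be called {\it diagonal}. They form an invariant subspace. On diagonal states, $e^{t\LL}$ is obtained by running the classical chain, evolving the state in $\HH$ by the controlled terms and the channels met along the path, and averaging over paths.

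\begin{lemma}\label{offdiag}
The diagonal operators have an $\LL$-invariant complement, on which the spectrum of $\LL$ lies in $\{{\rm Re}\,\lambda\le-1\}$.
\end{lemma}

\begin{proof}
Conjugation by a diagonal unitary on register $j$ fixes the Hamiltonian and multiplies each jump operator by a phase. It therefore commutes with $\LL_0$, and so does the average $\Delta_j$ of these conjugations. The $\Delta_j$ are commuting projections, whose common range consists of the diagonal operators. On any other joint eigenspace, $\LL=\LL_0-l$ for an integer $l\ge1$. Since $\LL_0$ generates a bounded semigroup, its spectrum lies in $\{{\rm Re}\,\lambda\le0\}$.
\end{proof}

\section{The rate of the ticks}

Put $\kappa=6/7$, and let $\mathbf 0\in\Omega_L$ be the configuration in which all bits vanish.

\begin{lemma}\label{rate}
For the chain started at $\mathbf 0$, the expected number of ticks in $[0,t]$ is at most $\kappa^Lt$, and
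\begin{equation}\label{last}
\PP_{\mathbf 0}\big(r_L(t)=1\big)\le\tfrac23\kappa^Lt .
\end{equation}
In the stationary chain, the mean rate of the ticks is at most $\kappa^L$.
\end{lemma}

\begin{proof}
Let $e_j$ be the expected number of signals sent by site $j$ during $[0,t]$, with $e_0=t$. Let
$$
f_j=\int_0^t\PP\big(a_j(s)=1\big)\,ds,\qquad g_j=\int_0^t\PP\big(a_j(s)=1,\ r_j(s)=0\big)\,ds .
$$
These are the expected number of firings of site $j$, and the expected number of those that start from $r_j=0$.

A signal raises $a_j$ by at most $1$, and a firing lowers it by $\frac78$ on average. Hence
$$
0\le\EE\,a_j(t)\le e_{j-1}-\tfrac78f_j .
$$
A firing changes $r_j$ with probability $\frac12$, so that
$$
0\le\PP\big(r_j(t)=1\big)=\tfrac12g_j-\tfrac12(f_j-g_j)=g_j-\tfrac12f_j\le\tfrac12f_j .
$$
It follows that
$$
e_j=f_j-\tfrac12g_j\le\tfrac34f_j\le\tfrac34\cdot\tfrac87\,e_{j-1}=\kappa e_{j-1}.
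$$
Thus $e_L\le\kappa^Lt$ and $f_L\le\frac87\kappa^{L-1}t=\frac43\kappa^Lt$, which gives (\ref{last}). The stationary rate is the limit of $e_L/t$ as $t\to\infty$.
\end{proof}

Next we bound $\pi$ from below. The total rate of all events is at most $L+1$. Hence $P=I+Q_L/(L+1)$ is a stochastic matrix with invariant law $\pi$, and each available event, with its outcome specified, has probability at least $1/(16L+16)$ in one step of $P$.

Any $y\in\Omega_L$ can be reached from any $x$ by $2L+1$ events. First send a signal to site $1$. Then, for $j=1,\dots,L$ in turn, let site $j$ fire twice, with the outcomes $(1,0)$ and $y_j$. The first of these firings keeps site $j$ active and signals site $j+1$. After the second, site $j$ is not touched again. We conclude that
\begin{equation}\label{pimin}
\pi(y)\ge\min_xP^{2L+1}(x,y)\ge(16L+16)^{-(2L+1)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
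Apply (\ref{quant}) to the timer, with $\HH=\CC$ and one register for each site. Let $\mathcal A_1$ contain the signal to site $1$. Let $\mathcal B_{j,j+1}$ contain the firings and the dephasing of site $j<L$, and let $\mathcal C_L$ contain those of site $L$. These three Lindbladians do not depend on $j$ or $L$.

On diagonal operators, $\LL$ is the transpose of $Q_L$. By Proposition \ref{spec} and Lemma \ref{offdiag}, $\LL$ is relaxing with gap $1$, and $\sigma=\sum_x\pi(x)\kb xx$. Primitivity and the bound on $\|\sigma^{-1}\|$ follow from (\ref{pimin}).

The flip of the bit $r_L$ commutes with $Q_L$, so $\pi(r_L=1)=\frac12$. By (\ref{last}),
$$
d_\LL(t)\ge\tfrac12-\tfrac23\kappa^Lt,
$$
and this exceeds $\frac14$ when $t<\frac38\kappa^{-L}$.
\end{proof}

\noindent
{\it Remark}. The slow mixing comes from the nilpotent part of the triangular form. The proof of (\ref{upper}) applies to $Q_L$, with $N\le4^L$ the degree of its minimal polynomial. Hence $N\ge cL^{-1}(7/6)^L$. By Proposition \ref{spec} and the bound $2(L+1)$ on the norm of $Q_L$, there are only ${\cal O}(L)$ distinct eigenvalues. So $Q_L$ has a Jordan block of size at least $cL^{-2}(7/6)^L$.

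\section{Resetting an arbitrary dynamics}

We use each tick to erase the state of the system governed by $\KK$. To obtain a gap, the erasure must be complete whatever the initial configuration and however the later ticks fall. We achieve this by keeping each erased site frozen until all sites have been erased.

Number the sites of $\Lambda$ from $1$ to $n$ along a nearest neighbor path. Take a timer of length $M=kn$, and lay it back and forth along the path $k$ times, so that it ends at site $1$. Give each site one more classical register $b_j\in\{\sR,\sF,\sW\}$, standing for running, frozen and wiping. We call $b=(b_1,\dots,b_n)$ the {\it controller}. Fix states $\xi_1,\dots,\xi_n$ on $\CC^q$. The timer evolves by its own rules, to which we add the following.
\begin{itemize}
\item A tick sets $b_1=\sW$.
\item If $b_j=\sW$, then at rate $1$ site $j$ is {\it wiped}: its qudit is replaced by $\xi_j$, $b_j$ becomes $\sF$, and, if $j<n$, $b_{j+1}$ becomes $\sW$.
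\item If $b_j=\sF$, and either $j=n$ or $b_{j+1}=\sR$, then at rate $1$, $b_j$ becomes $\sR$.
\item The term $\KK_X$ acts precisely when $b_j=\sR$ for all $j\in X$.
\end{itemize}
The last rule defines the controlled terms $\widetilde\KK_X$. All other terms in (\ref{quant}) make up $\mathcal R$, and the resulting $\LL$ has the form required in Theorem \ref{th2}.

We realize the second and third rules with one Poisson clock of rate $1$ for each $j$, these clocks being independent of each other and of the timer. When clock $j$ rings, the rule which applies to $b_j$, if any, is carried out.

\begin{lemma}\label{erase}
Fix the times of the ticks and of the rings. Let $s_0$ be the time of a tick, and for $1\le j\le n$ let $s_j$ be the first ring of clock $j$ after $s_{j-1}$. At time $s_n$ the qudits are in the state $\xi_1\otimes\dots\otimes\xi_n$, and the configuration of the controller does not depend on its configuration before $s_0$.
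\end{lemma}

\begin{proof}
The value $b_j=\sW$ can be changed only by a ring of clock $j$. By induction on $j$, we therefore have $b_j=\sW$ on $[s_{j-1},s_j)$, and site $j$ is wiped at time $s_j$.

We claim that $b_j\ne\sR$ on $[s_{j-1},s_n]$. This is clear for $j=n$. If it holds for $j+1$, the third rule cannot be applied to $b_j$ during $[s_j,s_n]$, and so it holds for $j$. Consequently no term $\KK_X$ with $j\in X$ acts during $[s_j,s_n]$. In this interval qudit $j$ can only be wiped again, so it stays in the state $\xi_j$, uncorrelated with the others. This proves the first assertion.

On $[s_j,s_n]$ the register $b_j$ starts from $\sF$. It is set to $\sW$ when site $j-1$ is wiped (at the ticks, if $j=1$), and to $\sF$ when clock $j$ rings. By induction on $j$, its history on this interval is determined by the ticks and the rings.
\end{proof}

We shall also need to know what the controller does when there are no ticks. The leftmost $\sW$ then moves one step to the right at rate $1$, and no $\sW$ appears to its left. So all symbols $\sW$ disappear after a mean time of at most $n$. From then on no $\sF$ is created, and the rightmost $\sF$ turns into $\sR$ at rate $1$. The time $\zeta$ needed to reach the absorbing configuration $\mathbf R=(\sR,\dots,\sR)$ therefore satisfies
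\begin{equation}\label{settle}
\EE\,\zeta\le2n,
\end{equation}
for every initial configuration.

\begin{proof}[Proof of Theorem \ref{th2}]
(i) By Lemma \ref{offdiag}, it suffices to consider diagonal operators. Let $\mathcal V$ be the space of diagonal operators whose partial trace over the controller and the qudits vanishes. Since the timer is autonomous, $\mathcal V$ is invariant, and $\LL$ acts on the quotient as the transpose of $Q_M$. By Proposition \ref{spec}, it remains to show that the spectrum on $\mathcal V$ lies in $\{{\rm Re}\,\lambda\le-1\}$.

The space $\mathcal V$ is spanned by the operators
$$
v=\kb xx\otimes\big(\kb bb\otimes\rho-\kb{b'}{b'}\otimes\rho'\big),
$$
where $\rho,\rho'$ are states. Evolve the two terms with the same path of the timer and the same clocks, and let $s_0$ be the first tick. By Lemma \ref{erase} they agree from time $s_n$ on. Hence
$$
\|e^{t\LL}v\|_1\le2\,\PP_x(s_n>t).
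$$
By (\ref{notick}) and Proposition \ref{spec}, $\EE_xe^{\eta s_0}<\infty$ for every $\eta<1$. The variable $s_n-s_0$ is independent of $s_0$ and is a sum of $n$ independent exponential variables of mean $1$. Thus $\EE_xe^{\eta s_n}<\infty$, and $\|e^{t\LL}v\|_1\le C_{\eta,n,k}\,e^{-\eta t}$ for every $\eta<1$. This proves (i).

\medskip
(ii) Let $\omega$ be the state in which the timer is at $\mathbf 0$ and the controller is at $\mathbf R$. Until the first tick, the controller stays at $\mathbf R$ and the qudits evolve by $\KK$. By Lemma \ref{rate}, the probability of a tick in $[0,t]$ is at most $\kappa^Mt=\varepsilon t$.

\medskip
(iii) Let $\LL'$ be the generator for the controller and the qudits in the absence of ticks, and let $\tau_\infty=\kb{\mathbf R}{\mathbf R}\otimes\sigma_\KK$. Put $d_\KK(t)=1$ for $t<0$. After time $\zeta$ the qudits evolve by $\KK$, so for every diagonal state $\rho$,
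$$
\tfrac12\|e^{t\LL'}\rho-\tau_\infty\|_1\le\EE\,d_\KK(t-\zeta).
$$
The quantity $\sup_{\rho,\rho'}\frac12\|e^{t\KK}(\rho-\rho')\|_1$ is submultiplicative in $t$ and lies between $d_\KK(t)$ and $2d_\KK(t)$. Hence $d_\KK(j\,\tmix(\KK))\le2^{-j}$, and with (\ref{settle}) we get
\begin{equation}\label{int}
\int_0^\infty\tfrac12\|e^{t\LL'}\rho-\tau_\infty\|_1\,dt\le2n+2\,\tmix(\KK).
\end{equation}

Write $\sigma_\LL=\sum_x\kb xx\otimes\sigma_x$, where $x$ runs over the configurations of the timer, and let $\tau=\sum_x\sigma_x$. Let $w(x)$ be the rate of the ticks at $x$, and let $\mathcal W$ be the map which sets $b_1=\sW$. Tracing out the timer in the equation $\LL\sigma_\LL=0$, we find
$$
-\LL'\tau=\sum_xw(x)(\mathcal W\sigma_x-\sigma_x)=\lambda(\rho_1-\rho_2).
$$
Here $\rho_1,\rho_2$ are diagonal states, and $\lambda=\sum_xw(x)\pi(x)\le\varepsilon$ by Lemma \ref{rate}. Since $e^{t\LL'}\tau\to\tau_\infty$, it follows that
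$$
\tau-\tau_\infty=\lambda\int_0^\infty e^{t\LL'}(\rho_1-\rho_2)\,dt .
$$
Applying (\ref{int}) to $\rho_1$ and $\rho_2$, and tracing out the controller, we obtain (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix a deterministic one-tape Turing machine which decides a PSPACE-complete language using $n$ cells, with $n$ polynomial in the length of the input. We may assume that it moves its head at every step and halts on cell $1$. It halts within $C^n$ steps, for some constant $C$.

Let the basis of qudit $j$ record the symbol in cell $j$, together with the state of the machine if the head is there. Let $\KK_{\{j,j+1\}}$ have one jump operator $\kb{s'}s$ for each step $s\to s'$ of the machine in which the head crosses this bond. Let $\xi_1\otimes\dots\otimes\xi_n$ be the initial configuration on the given input. The associated $\LL$ is a nearest neighbor Lindbladian with terms from a fixed finite list. It can be written down in polynomial time, and it is relaxing with gap $1$.

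Started from $\omega\otimes\xi_1\otimes\dots\otimes\xi_n$, the evolution is a classical Markov chain converging to $\sigma_\LL$. Put $u=6(2n+C^n)$, and fix $k$ so large that $\varepsilon u\le\frac16$ for all $n$. By Lemma \ref{rate}, the probability of a tick in $[t-u,t]$ is at most $\frac16+o(1)$ as $t\to\infty$.

Condition on a path of the timer with no such tick, and let $s_0\le t-u$ be the last tick before $t$. Consider the evolution from $s_0$ without further ticks. By Lemma \ref{erase}, the tape is in its initial configuration at time $s_n$. No $\sW$ is left at that time, since the one followed in the lemma is the leftmost. From then on the tape changes only by correct steps of the machine, which may be delayed until the controller reaches $\mathbf R$. By (\ref{settle}), the mean time from $s_0$ until this computation halts is at most $2n+C^n$. If there was no tick at all before $t$, the same bound holds with $s_0=0$. By Markov's inequality, the computation has halted by time $t$ with conditional probability at least $\frac56$.

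Letting $t\to\infty$, we see that in the steady state, cell $1$ carries the correct halting state with probability at least $\frac23$. The projection onto the accepting state at site $1$ therefore decides the language.
\end{proof}

\section{Unital dynamics and end of the proofs}

We first describe a version of the timer in discrete time, on $r\in\{0,1\}^m$. Put $\mu(0,1)=0$, and $\mu=1$ on the other three pairs of bits. At each step, draw $z\in\{0,1\}^m$ uniformly and let
$$
c_1=1,\qquad c_{j+1}=c_j\,\mu(r_j,z_j).
$$
Then replace $r_j$ by $z_j$ for all those $j$ for which $c_j=1$.

\begin{lemma}\label{memory}
After $2^m-1$ steps, $r$ is determined by the vectors $z$ that were drawn, independently of its initial value.
\end{lemma}

\begin{proof}
We claim that $c_j=1$ at least once in any $2^{j-1}$ consecutive steps. This is clear for $j=1$. If it holds for $j$, then $c_j=1$ at least twice in $2^j$ consecutive steps. Take two successive such occasions. If $\mu(r_j,z_j)=0$ on the first, then $r_j=1$ on the second. So $c_{j+1}=1$ on one of them, which proves the claim.

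Suppose now that $r_1,\dots,r_{j-1}$ are independent of the initial value after $2^{j-1}-1$ steps. From then on the same is true of $c_j$, and $r_j$ is overwritten within the next $2^{j-1}$ steps. The lemma follows by induction.
\end{proof}

Next we implement one step by local unital operations. Take a chain of $m$ sites, where site $j$ carries three qubits $(r_j,z_j,a_j)$. A unital channel cannot supply clean work bits, so the circuit must be correct for arbitrary values of the $a_j$. We use the toggling device of~\cite[Section 7]{Barenco}.

Let $C_j$ be the gate $a_{j+1}\mapsto a_{j+1}\oplus a_j\mu(r_j,z_j)$. Let $U_1$ be the flip of $a_1$, and put
$$
U_{j+1}=C_jU_jC_j .
$$
Then $U_j$ has $2j-1$ gates. It replaces $a_i$ by $a_i\oplus c_i$ for $i\le j$ and changes nothing else. Indeed, if this is true of $U_j$, the two gates $C_j$ together add to $a_{j+1}$ the bit
$$
a_j\mu(r_j,z_j)\oplus(a_j\oplus c_j)\mu(r_j,z_j)=c_{j+1}.
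$$
Let $S_j$ exchange $r_j$ and $z_j$ when $a_j=1$. Since $c_j$ depends only on the pairs $(r_i,z_i)$ with $i<j$, the circuit $S_jU_jS_j$ exchanges $r_j$ and $z_j$ exactly when $c_j=1$, and it leaves all other such pairs unchanged.

Apply these circuits in the order $j=m,m-1,\dots,1$, so that each $c_j$ is computed from the original values of $r$ and $z$. This takes $m^2+2m$ gates. Then, at each site in turn, dephase $r_j$ and replace $z_j$ and $a_j$ by maximally mixed qubits. We obtain a channel
$$
\Psi=\Psi_{D-1}\cdots\Psi_1\Psi_0,\qquad D=m^2+3m,
$$
where each $\Psi_l$ is unital and acts on one site or on two adjacent sites.

After one application of $\Psi$, the register $r$ is classical and the qubits $z,a$ are maximally mixed and independent of it. On such states, $\Psi$ performs one step of the discrete timer. By Lemma \ref{memory}, $\Psi^{2^m}$ sends all states to the same state, which is maximally mixed because $\Psi$ is unital.

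Let $\rho_0$ be the state in which $r_m=0$ and all other qubits are maximally mixed. The bits $r_1,\dots,r_{m-1}$ evolve autonomously and remain uniformly distributed, so $\PP(c_m=1)=(3/4)^{m-1}$ at each step. The bit $r_m$ can become $1$ only at a step with $c_m=z_m=1$. We have thus proved the following.

\begin{prop}\label{circuit}
The channel $\Psi^{2^m}$ is completely depolarizing. In the state $\Psi^s\rho_0$, the probability that $r_m=1$ is at most $\frac s2(3/4)^{m-1}$.
\end{prop}

Taking the indices of the $\Psi_l$ modulo $D$, we see that any product of at least $(2^m+1)D$ consecutive factors is completely depolarizing, since it contains $\Psi^{2^m}$ and all its factors are unital.

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Take $D$ copies of the chain, indexed by $l\in\ZZ/D\ZZ$, as the columns of a rectangle. Let $\Phi$ apply $\Psi_l$ to column $l$, for every $l$, and then move the contents of column $l$ to column $l+1$. Place the columns in the plane in the order
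$$
0,\ D-1,\ 1,\ D-2,\ 2,\ \dots
$$
The shift $l\mapsto l+1$ is the reflection $l\mapsto-1-l$ followed by the reflection $l\mapsto-l$. Each of these reflections exchanges disjoint pairs of adjacent columns. So $\Phi$ consists of three layers of the required kind.

Under the iteration of $\Phi$, the contents of each column undergo consecutive factors $\Psi_l$. Hence $\Phi^{(2^m+1)D}$ is completely depolarizing, which gives the assertion on the spectrum.

Start with $\rho_0$ in column $0$. After $sD$ steps this column is in the state $\Psi^s\rho_0$. By Proposition \ref{circuit}, its distance from the maximally mixed state exceeds $\frac14$ when $s<\frac12(4/3)^{m-1}$. The distance of the whole system from its steady state is nonincreasing in time, so it also exceeds $\frac14$ after $s$ steps. This gives the bound on $\tmix(\Phi)$.

\medskip
(ii) Take one chain and a clock with basis $|l\rangle$, $l\in\ZZ/D\ZZ$, a cyclic version of the clock in~\cite{VWC}. If $K_{l,i}$ are the Kraus operators of $\Psi_l$, let $\Theta$ be the unital channel with Kraus operators $\kb{l+1}l\otimes K_{l,i}$. Put $\LL=\Theta-I$. This is the Lindbladian having the same operators as jumps, so it has the stated form.

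A sufficiently high power of $\Theta$ maps all operators into the span of the $\kb ll\otimes I$, where $\Theta$ acts as the cyclic shift. The nonzero eigenvalues of $\Theta$ are therefore the $D$-th roots of unity, and they are simple. Thus $\LL$ is relaxing, and
$$
\gamma(\LL)=1-\cos(2\pi/D)\ge8/D^2 .
$$

Let $\Xi$ be the channel which measures and discards the clock, and applies $\Psi_{D-1}\cdots\Psi_l$ to the chain if the outcome is $l\in\{1,\dots,D-1\}$. It sends the steady state to the maximally mixed state of the chain, and
$$
\Xi\,\Theta^N\big(\kb00\otimes\rho_0\big)=\Psi^{\lceil N/D\rceil}\rho_0 .
$$
We have $e^{t\LL}=\EE\,\Theta^N$, where $N$ is a Poisson variable of mean $t$, and $\lceil N/D\rceil\le N$. Since $\Xi$ contracts the trace distance, Proposition \ref{circuit} gives
$$
d_\LL(t)\ge\tfrac12-\tfrac t2(3/4)^{m-1}.
$$
This exceeds $\frac14$ for $t<\frac12(4/3)^{m-1}$, which completes the proof.
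\end{proof}

\end{document}
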